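\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bS}{\mathbf{S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[Spectral asymptotics for LCM matrices: a short proof]
{A short proof of the spectral asymptotics for LCM matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(\sigma,\tau)$ be the infinite matrix with entries
$n^\sigma m^\sigma/[n,m]^\tau$, and put $\rho=\tau-2\sigma$.
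Hilberdink and Pushnitski showed that for $\rho>0$, $\tau>0$ and
$\tau+\rho>1$ this matrix defines a compact positive definite operator on
$\ell^2(\bbN)$ whose $n$th eigenvalue is asymptotic to $\varkappa n^{-\rho}$.
We give a short elementary proof, including the Euler product for
$\varkappa$. It rests on one triangular factorisation
$E(\sigma,\tau)=A^*A$. Exchanging the factors and iterating gives an
explicit upper bound for every eigenvalue, and taking determinants gives
the required lower bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Write $(n,m)$ and $[n,m]$ for the greatest common divisor and the least
common multiple of $n$ and $m$. This note concerns the matrix
$$
E(\sigma,\tau)=\left\{\frac{n^\sigma m^\sigma}{[n,m]^\tau}\right\}_{n,m=1}^\infty,
\qquad \rho:=\tau-2\sigma,
$$
with real parameters $\sigma$ and $\tau$. We abbreviate it to $E$.
For a prime $p$, let $E_p$ be the principal submatrix of $E$ with indices
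$1,p,p^2,\dots$. We give a new proof of the following theorem of
Hilberdink and Pushnitski \cite[Theorem~1.1]{HP}.

\begin{theorem}\label{thm1}
Suppose that
\begin{equation}
\rho>0,\qquad \tau+\rho>1,\qquad \tau>0.
\label{a1}
\end{equation}
Then $E$ is a compact positive definite operator on $\ell^2(\bbN)$ with
trivial kernel. Its eigenvalues $\lambda_1(E)\geq\lambda_2(E)\geq\cdots$,
repeated according to multiplicity, satisfy
$$
\lambda_n(E)=\frac{\varkappa(\sigma,\tau)}{n^\rho}+o(n^{-\rho}),
\qquad n\to\infty,
$$
where
\begin{equation}
\varkappa(\sigma,\tau)=G^\rho,\qquad
G=\prod_{p\text{ \rm prime}}\Bigl(1-\frac1p\Bigr)\Tr E_p^{1/\rho},
\label{a2}
\end{equation}
and the product converges to a positive number. Consequently, $E$ lies in
the Schatten class $\bS_q$ exactly when $q\rho>1$.
\end{theorem}

The proof also gives an explicit bound, which we have not seen elsewhere:
\begin{equation}
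\lambda_n(E)\leq n^{-\rho}\prod_{k=1}^\infty\zeta(\tau+k\rho)
\qquad\text{for all } n\geq1.
\label{a3}
\end{equation}

\begin{remark*}
Our $G$ is the number $g(1/\rho)$ of \cite{HP}, where the constant is
printed as $G^{-\rho}$. The asymptotics of the eigenvalue counting function
proved there agrees with ours. The discrepancy comes from a sign slip in
\cite[(4.4)]{HP}, in the passage from the counting function to the
eigenvalues. Section~\ref{sec.c3} contains an independent check of the sign.
\end{remark*}

\subsection{Related literature}
The subject begins with Smith's evaluation \cite{Smith} of the determinant
of $\{(n,m)\}_{n,m=1}^N$. The triangular factorisation behind his formula
is a standard tool for finite GCD and LCM matrices; see e.g.\ \cite{BL,MH}.
For the infinite matrix $E(\sigma,1)$, Hilberdink proved the
Hilbert--Schmidt property when $\sigma<\frac14$ in \cite{H1}, and
boundedness when $\sigma<\frac12$ in \cite{H2}, where he developed the
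tensor product structure of such matrices.

The only earlier proof of Theorem~\ref{thm1} known to us is that of
\cite{HP}. The sequel \cite{HP2} applies the same method to $\tau<0$, and
\cite{P} is a survey. That proof has four parts: two-sided estimates for the
quadratic form of $E_p$; perturbation theory for the top eigenvalue and
eigenvector of $E_p$ as $p\to\infty$; diagonalisation of the infinite tensor
product $\bigotimes_pE_p$; and analytic continuation of $\Tr E^s$, followed
by the Wiener--Ikehara theorem.

None of these four parts is needed below. From \cite{H2,HP} we keep the
observation that the entries of $E$ factor over primes, but we use only
finite tensor products. The remaining tools are the Schur test, basic
inequalities for singular values, and dominated convergence. We do not
reprove the product formula for individual eigenvalues or the sharper
remainder discussed in \cite[Section~4]{HP}; neither is part of
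Theorem~\ref{thm1}.

\subsection{Key ideas of the proof}
Smith's factorisation gives $E=A^*A$ with $A$ triangular. Our main
observation is that $AA^*$ belongs to the same family as $E$, with the same
$\rho$ and with $\tau+\rho$ in place of $\tau$, up to the scalar
$\zeta(\tau+\rho)$ and a diagonal contraction on either side. Repeating the
exchange sends $\tau$ to infinity, where the matrix becomes diagonal. This
proves \eqref{a3}, and with it compactness.

The same argument applies to the submatrix indexed by the integers with no
prime factor $\leq P$, and then the constant in \eqref{a3} tends to $1$ as
$P\to\infty$. Smith's determinant shows that this bound is nearly attained
on average. The finitely many primes $p\leq P$ then contribute a partial
product of \eqref{a2}.

The separate ingredients are classical. Exchanging triangular factors
repeatedly is the idea of Rutishauser's LR algorithm \cite{R}. The sum over
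common multiples which evaluates $AA^*$ is the familiar one expressing LCM
matrices as Gram matrices; see \cite{LS}, \cite[Section~2]{HP} and
\cite[Section~4.1]{P}. Treating small primes exactly and large primes on
average is customary in probabilistic number theory; see e.g.\ \cite{EW}.

\subsection{The structure of the paper}
Section~\ref{sec.b} contains the upper and lower bounds for submatrices of
$E$. In Section~\ref{sec.c} we deduce Theorem~\ref{thm1} and evaluate the
constant in two cases. We assume \eqref{a1} throughout, and $p$ always
denotes a prime.

\section{Spectral analysis of submatrices of $E(\sigma,\tau)$}\label{sec.b}

\subsection{Preliminaries}
For a bounded operator $X$ put $s_j(X)=\inf\{\norm{X-K}:\rank K<j\}$.
Then $X$ is compact if and only if $s_j(X)\to0$, and
$s_j(X)=\lambda_j(X)$ for compact $X\geq0$. We use the standard relations
\begin{equation}
\begin{gathered}
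\abs{s_j(X)-s_j(Y)}\leq\norm{X-Y},\qquad
s_j(YXZ)\leq\norm{Y}\,s_j(X)\,\norm{Z},\\
s_j(X^*X)=s_j(XX^*).
\end{gathered}
\label{b1}
\end{equation}
The first two follow from the definition, and the third follows from the
second by the polar decomposition.

For $\Lambda\subset\bbN$, let $E_\Lambda$ be the principal submatrix of $E$
with indices in $\Lambda$. For $t>0$, Jordan's totient function $J_t$ is
defined by
$$
J_t(n)=n^t\varphi_t(n),\qquad \varphi_t(n)=\prod_{p\mid n}(1-p^{-t})\in(0,1].
$$
It satisfies $\sum_{d\mid n}J_t(d)=n^t$, because both sides are
multiplicative and the sum telescopes when $n$ is a prime power.

\subsection{Eigenvalue estimates for $E_\Lambda$}

\begin{lemma}\label{lma1}
Let $\Lambda=\{1=n_1<n_2<\cdots\}$ be the multiplicative semigroup generated
by a non-empty set of primes, and let
$\zeta_\Lambda(s)=\sum_{n\in\Lambda}n^{-s}$. Then $E_\Lambda$ is a compact
non-negative operator on $\ell^2(\Lambda)$, and for all $j\geq1$
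$$
\lambda_j(E_\Lambda)\leq C_\Lambda n_j^{-\rho},\qquad
C_\Lambda:=\prod_{k=1}^\infty\zeta_\Lambda(\tau+k\rho).
$$
\end{lemma}

The constant is finite, since $\tau+\rho>1$ and
\begin{equation}
0\leq\log C_\Lambda\leq\sum_{k=1}^\infty\bigl(\zeta_\Lambda(\tau+k\rho)-1\bigr)
\leq\frac1{1-2^{-\rho}}\sum_{n\in\Lambda,\ n>1}n^{-\tau-\rho}.
\label{b2}
\end{equation}

\begin{proof}
All matrix indices in this proof run over $\Lambda$. Keeping $\rho$ fixed,
for $t\geq\tau$ define $B_t=\diag\{\varphi_t(n)^{1/2}\}$ and
$$
[M_t]_{n,m}=\frac{(n,m)^t}{(nm)^{(t+\rho)/2}}
=\frac{(nm)^{(t-\rho)/2}}{[n,m]^t},
\qquad
[A_t]_{d,n}=
\begin{cases}
J_t(d)^{1/2}\,n^{-(t+\rho)/2},& d\mid n,\\
0,& d\nmid n.
\end{cases}
$$
Note that $M_\tau=E_\Lambda$.

\emph{Step 1: exchanging the factors.}
Summing over common divisors, and then over common multiples, we find
\begin{align*}
[A_t^*A_t]_{n,m}&=(nm)^{-(t+\rho)/2}\sum_{d\mid(n,m)}J_t(d)=[M_t]_{n,m},\\
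[A_tA_t^*]_{d,e}&=\sqrt{J_t(d)J_t(e)}\sum_{k\in\Lambda}(k[d,e])^{-t-\rho}
=\zeta_\Lambda(t+\rho)\sqrt{\varphi_t(d)\varphi_t(e)}\,
\frac{(de)^{t/2}}{[d,e]^{t+\rho}}.
\end{align*}
Thus, entry by entry,
\begin{equation}
A_t^*A_t=M_t,\qquad A_tA_t^*=\zeta_\Lambda(t+\rho)\,B_tM_{t+\rho}B_t.
\label{b3}
\end{equation}
Suppose that $M_{t+\rho}$ is bounded. As $\norm{B_t}\leq1$, the second
identity gives
$\norm{A_t^*v}^2\leq\zeta_\Lambda(t+\rho)\norm{M_{t+\rho}}\norm{v}^2$ for
finitely supported $v$. Hence $A_t$ is bounded, $M_t=A_t^*A_t$ is bounded
and non-negative, and by \eqref{b1}
\begin{equation}
s_j(M_t)\leq\zeta_\Lambda(t+\rho)\,s_j(M_{t+\rho}).
\label{b4}
\end{equation}

\emph{Step 2: iteration.}
Let $D=\diag\{n^{-\rho}\}$ be the diagonal part of $M_t$. If $m/n=a/b$ in
lowest terms, then $[M_t]_{n,m}=(nm)^{-\rho/2}(ab)^{-t/2}\leq(ab)^{-t/2}$.
For fixed $n$, different values of $m$ give different pairs $a,b$, and $m=n$
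gives $a=b=1$. So for $t>2$ every row sum and column sum of $M_t-D$ is at
most $\zeta(t/2)^2-1$. By the Schur test, $M_t$ is bounded for $t>2$, and
$\norm{M_t-D}\to0$ as $t\to\infty$.

Take an integer $K\geq1$ with $\tau+K\rho>2$. Applying Step~1 with
$t=\tau+(K-1)\rho,\dots,\tau+\rho,\tau$ in turn, we see that $M_\tau$ is
bounded and non-negative, and that
$s_j(M_\tau)\leq C_\Lambda s_j(M_{\tau+K\rho})$. Letting $K\to\infty$ gives
$s_j(M_\tau)\leq C_\Lambda s_j(D)=C_\Lambda n_j^{-\rho}$. In particular,
$M_\tau$ is compact.
\end{proof}

\subsection{The large primes}
For a compact operator $X\geq0$ and $x>0$ set
\begin{align*}
N(x;X)&=\#\{j:\lambda_j(X)\geq x^{-\rho}\},\\
L(x;X)&=\int_0^xN(y;X)\,\frac{dy}{y}
=\sum_j\log_+\bigl(x\lambda_j(X)^{1/\rho}\bigr),
\end{align*}
where $\log_+u=\log\max\{u,1\}$. We work with $L$ because determinants bound
it from below.

For $P\geq2$, let $R=R_P$ be the semigroup generated by the primes $p>P$.
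Put
$$
\delta_P=\prod_{p\leq P}\Bigl(1-\frac1p\Bigr),\qquad
a_P=1+\frac1\rho\sum_{p>P}\frac{\log(1-p^{-\tau})}{p},\qquad
b_P=C_R^{1/\rho}.
$$
The series converges because $\tau>0$. Together with \eqref{b2}, this gives
\begin{equation}
a_P\to1,\quad b_P\to1\qquad\text{as } P\to\infty.
\label{b5}
\end{equation}

\begin{lemma}\label{lma2}
We have $0\leq L(x;E_R)\leq b_Px$ for all $x>0$, and
$$
a_P\delta_P\leq\liminf_{x\to\infty}\frac{L(x;E_R)}{x}
\leq\limsup_{x\to\infty}\frac{L(x;E_R)}{x}\leq b_P\delta_P.
$$
\end{lemma}

\begin{proof}
Let $r(x)=\#\{n\in R:n\leq x\}$ and
$$
h(x)=\int_0^xr(y)\,\frac{dy}{y}=\sum_{n\in R}\log_+\frac xn.
$$
The set $R$ consists of the natural numbers coprime to $\prod_{p\leq P}p$.
So $r(x)/x$ is at most $1$ and tends to $\delta_P$, and the same is then true
of $h(x)/x$. Lemma~\ref{lma1} gives $L(x;E_R)\leq h(b_Px)$, which proves
both upper bounds.

For the lower bound, let $x\geq1$ and $F=R\cap[1,x]$. Since $F$ contains all
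divisors of its elements, the first identity in \eqref{b3} restricts to
$E_F=A^*A$, where $A=\{[A_\tau]_{d,n}\}_{d,n\in F}$ is triangular. This gives
Smith's formula
$$
\det E_F=\prod_{n\in F}n^{-\rho}\varphi_\tau(n).
$$
By the min-max principle, $\lambda_j(E_R)\geq\lambda_j(E_F)>0$ for
$j\leq r(x)$. Therefore
\begin{align*}
L(x;E_R)&\geq\sum_{j=1}^{r(x)}\log\bigl(x\lambda_j(E_F)^{1/\rho}\bigr)
=\sum_{n\in F}\Bigl(\log\frac xn+\frac1\rho\log\varphi_\tau(n)\Bigr)\\
&=h(x)+\frac1\rho\sum_{p>P}r(x/p)\log(1-p^{-\tau}),
\end{align*}
because a prime $p>P$ divides exactly $r(x/p)$ elements of $F$. Now
$r(x/p)/x$ is at most $1/p$ and tends to $\delta_P/p$. By dominated
convergence, the last expression divided by $x$ tends to $a_P\delta_P$.
\end{proof}

\section{Spectral analysis of $E(\sigma,\tau)$}\label{sec.c}

\subsection{Compactness and positive definiteness}\label{sec.c1}
Lemma~\ref{lma1} with $\Lambda=\bbN$ shows that $E=A_\tau^*A_\tau$ is compact
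and non-negative and satisfies \eqref{a3}. Suppose that $Ev=0$, so that
$A_\tau v=0$. The sequence $w_n=n^{-(\tau+\rho)/2}v_n$ is summable by
Cauchy--Schwarz, and $A_\tau v=0$ says that $\sum_{k\geq1}w_{dk}=0$ for every
$d$. Let $Q=\prod_{p\leq P}p$ and let $\mu$ be the M\"obius function. By
inclusion--exclusion, for every $n$,
$$
0=\sum_{d\mid Q}\mu(d)\sum_{k\geq1}w_{ndk}=\sum_{(k,Q)=1}w_{nk}.
$$
Hence $\abs{w_n}\leq\sum_{k>P}\abs{w_{nk}}\to0$ as $P\to\infty$, and $v=0$.
Thus $\jap{Ev,v}>0$ for all $v\neq0$, and every principal submatrix of $E$
inherits this property.

\subsection{Proof of Theorem~\ref{thm1}}
It remains to prove the asymptotic formula.

\emph{Step 1: restoring the small primes.}
Fix $P\geq2$. Each natural number is uniquely a product of powers of the
primes $p\leq P$ and an element of $R$, and the entries of $E$ factor
accordingly. So $E$ is a finite tensor product:
$$
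E=X\otimes E_R,\qquad X=\bigotimes_{p\leq P}E_p.
$$
Put $u_i=\lambda_i(X)^{1/\rho}>0$. The eigenvalues of each $E_p$ decay
geometrically by Lemma~\ref{lma1}, so
$$
G_P:=\delta_P\sum_iu_i
=\prod_{p\leq P}\Bigl(1-\frac1p\Bigr)\Tr E_p^{1/\rho}
$$
is finite and positive. The eigenvalues of $E$ are the products
$\lambda_i(X)\lambda_j(E_R)$, and hence
$$
\frac{L(x;E)}{x}=\sum_iu_i\,\frac{L(u_ix;E_R)}{u_ix}.
$$
Let $G_-$ and $G_+$ be the lower and upper limits of the left side as
$x\to\infty$; they do not depend on $P$. By Lemma~\ref{lma2}, the $i$th term
on the right lies between $0$ and $b_Pu_i$. Fatou's lemma therefore applies
to both limits, and Lemma~\ref{lma2} yields
$$
a_PG_P\leq G_-\leq G_+\leq b_PG_P.
$$
Taking one $P$ with $a_P>0$ shows that $0<G_-\leq G_+<\infty$. For all large
$P$ we then have $G_+/b_P\leq G_P\leq G_-/a_P$. By \eqref{b5}, it follows
that $G_-=G_+=\lim_{P\to\infty}G_P$. So the product \eqref{a2} converges to a
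number $G\in(0,\infty)$, and $L(x;E)/x\to G$.

\emph{Step 2: passing to the eigenvalues.}
Since $N$ is non-decreasing, for $c>1$ we have
$$
L(x;E)-L(x/c;E)\leq N(x;E)\log c\leq L(cx;E)-L(x;E).
$$
Thus the lower and upper limits of $N(x;E)/x$ lie between
$G(1-c^{-1})/\log c$ and $G(c-1)/\log c$. Letting $c\to1$ gives
$N(x;E)/x\to G$. The numbers $x_n=\lambda_n(E)^{-1/\rho}$ tend to infinity,
and $N(x_n-1;E)<n\leq N(x_n;E)$ for large $n$. Hence $n/x_n\to G$, that is,
$n^\rho\lambda_n(E)\to G^\rho$. Since $G>0$, the series
$\sum_n\lambda_n(E)^q$ converges exactly when $q\rho>1$. \qed

\subsection{The constant $\varkappa(\sigma,\tau)$ in two cases}\label{sec.c3}
We repeat the two evaluations of \cite[Section~4.3]{HP}, using \eqref{a2}.
The entries of $E_p$ are $p^{-\rho(j+k)/2-\tau\abs{j-k}/2}$ with $j,k\geq0$.
If $\rho=1$, then $\Tr E_p=(1-1/p)^{-1}$ and $\varkappa=1$. If
$\rho=\frac12$, then $\tau+\rho=1+2\sigma$, and summing over $i=\min\{j,k\}$
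and $l=j-k$ gives
$$
\Tr E_p^2=\sum_{i\geq0}p^{-i}\sum_{l\in\bbZ}p^{-(1+2\sigma)\abs{l}}
=\Bigl(1-\frac1p\Bigr)^{-1}\frac{1+p^{-1-2\sigma}}{1-p^{-1-2\sigma}}.
$$
Therefore
$$
\varkappa(\sigma,\tfrac12+2\sigma)
=\frac{\zeta(1+2\sigma)}{\sqrt{\zeta(2+4\sigma)}}>1,
$$
which is the reciprocal of the value printed in \cite[(1.5)]{HP}. As a check,
the sum of the $n$ largest eigenvalues of $E$ is at least the sum
$\sum_{j\leq n}j^{-1/2}$ of its first $n$ diagonal entries, and this forces
$\varkappa\geq1$.

\end{document}
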